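# Berry–Esseen bounds in the convex distance for functions of independent variables: logarithmic and absolute constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak and Peccati bounded the convex distance between a $d$-dimensional function of independent random elements and a Gaussian vector. Their bound has a prefactor of order $d^4$ and assumes sixth moments. We lower the prefactor to order $\log(2d)$ and remove two of their five parameters. A companion estimate needs only fourth moments. Under seventh moments we remove the logarithm as well, which gives a dimension-free bound of optimal order for statistics with local dependence. A counterexample shows that the second-order differences cannot be discarded, even when $d=1$.

## 1. Introduction

### 1.1 Overview

Let $W=f(X_1,\dots,X_n)$ be a centred $\mathbb R^d$-valued function of independent random elements, and let $N_\Sigma$ be a centred Gaussian vector with invertible covariance $\Sigma$. The main result of Kasprzak and Peccati [KP, Theorem 2.2] is
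$$d_{\rm convex}(W,N_\Sigma)\le 541\,d^4\max\{1,\|\Sigma^{-1}\|_{op}^2\}\max\{\gamma_0,\gamma_1,\gamma_2,\gamma_3,\gamma_4\}.\tag{1.1}$$
The parameters $\gamma_0,\gamma_1,\gamma_2$ involve first-order resampling differences of $f$, while $\gamma_3,\gamma_4$ also involve second-order ones. We prove the following.

1. The right side of (1.1) can be replaced by $C\log(2d)\max\{1,\|\Sigma^{-1}\|_{op}\}\max\{\gamma_0,\gamma_1,\gamma_3\}$. For an individual convex set, the dimension enters only through the logarithm of a Gaussian perimeter bound.
2. A similar estimate holds under fourth moments, a relaxation suggested in [KP, Section 2.3].
3. Under seventh moments there is an estimate with no logarithm. It gives the sharp order $d/\sqrt n$ for locally dependent statistics.
4. No bound linear in $\gamma_0,\gamma_1,\gamma_2$ alone can hold.

We do not know whether the logarithm in the first two statements can be deleted with no other change. Our absolute constants are not computed.

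### 1.2 Structure of the paper

Section 2 states the abstract results and compares them with earlier work. Section 3 treats local dependence. The proofs occupy Sections 4 and 5.

### 1.3 Setup and notation

*Conventions.* The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the Hilbert–Schmidt norm of a matrix, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The letter $C$ denotes absolute constants. The vectors $Z,Z',Z_1,Z_2$ are independent of each other and of everything else, and have the standard Gaussian law $\nu$ on $\mathbb R^d$. We assume $\mathbb EW=0$ and $\mathbb E|W|^2<\infty$.

*Convex distance.* We write $d_{\rm convex}(W,N)=\sup_K|\mathbb P(W\in K)-\mathbb P(N\in K)|$, where $K$ ranges over measurable convex sets. A number $\mathfrak g\ge1$ is a **perimeter bound** for $K$ if
$$\mathbb P(\operatorname{dist}(Z,\partial K)\le r)\le\mathfrak g r\qquad\text{for all }r>0.$$
Every convex set has the perimeter bound $Cd^{1/4}$, and Euclidean balls and half-spaces have the perimeter bound $C$; see [Ba, Ra].

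*Difference operators.* Let $X',\tilde X$ be independent copies of $X=(X_1,\dots,X_n)$. For $A\subset[n]$, the vector $X^A$ has coordinates $X_i'$ for $i\in A$ and $X_i$ otherwise. For $j\notin A$ put
$$D_j=f(X)-f(X^{\{j\}}),\qquad G_{j,A}=f(X^A)-f(X^{A\cup\{j\}}),\qquad k_{n,A}=\frac1{\binom n{|A|}(n-|A|)}.$$
Then $G_{j,A}$ has the law of $D_j$, and $\sum_{A\not\ni j}k_{n,A}=1$. We abbreviate
$${\sum}^*=\frac12\sum_{A\subsetneq[n]}k_{n,A}\sum_{j\notin A}$$
and omit the indices of $D$ and $G$ under this sign. Set $T=\sum^*DG^{\top}$. For a function $Y$ of $(X,X')$, let $\tilde\Delta_iY$ be $Y$ minus the value it takes when $X_i$ is replaced by $\tilde X_i$.

**Lemma 1.1** ([Ch, Lemma 2.3]). *If $g:\mathbb R^d\to\mathbb R^d$ and $\mathbb E|g(W)|^2<\infty$, then*
$$\mathbb E[W\cdot g(W)]=\mathbb E{\sum}^*G\cdot\big(g(W)-g(W-D)\big).$$
*In particular, $\mathbb ET=\operatorname{Cov}W$.*

Exchanging $X_j$ and $X_j'$ preserves the underlying law and acts by
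$$(W,D_j,G_{j,A})\longmapsto(W-D_j,-D_j,-G_{j,A}).\tag{1.2}$$

## 2. Main results

### 2.1 General estimates

Linear bijections preserve convexity, so we state the theorems for $\Sigma=I$. Put
$$\tau=\mathbb E[T\mid W],\qquad S=\|\tau-I\|_2,\qquad m_p=\sum_{j=1}^n\mathbb E|D_j|^p.$$
For $p\in\{0,1\}$ define $\theta_p$ by
$$\theta_p^{2+p}=\sum_{i=1}^n\mathbb E\Big({\sum}^*\big(|D|+|\tilde\Delta_iD|\big)^{p/2}\big(|\tilde\Delta_iG||D|+|G||\tilde\Delta_iD|+|\tilde\Delta_iG||\tilde\Delta_iD|\big)\Big)^2 .$$
This is finite when $m_{4+p}<\infty$. If $\operatorname{Cov}W=I$, the Efron–Stein inequality gives $S\le\theta_0$.

The parameters of (1.1) are $\gamma_0=\|\mathbb E[T|X]-\Sigma\|_2$, $\gamma_1=m_3$ and $\gamma_2=m_4^{1/2}$. The quantity $\gamma_3^3$ is a sum of four nonnegative terms. Three of them are $36$ times the expressions obtained from $\theta_1^3$ by keeping only one of the three products in the last bracket. Hence $\theta_1\le\gamma_3$. We use neither the remaining term nor $\gamma_4$.

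**Theorem 2.1.** *Let $K$ be convex with perimeter bound $\mathfrak g$, and let $\ell=\log(2\mathfrak g)$. Then*
$$|\mathbb P(W\in K)-\mathbb P(Z\in K)|\le C\Big(S+(\ell S)^{3/2}+\min\big\{\mathfrak g^{1/3}\theta_1,\ \theta_1+\ell\,m_3^{1/4}\theta_1^{3/4}\big\}\Big).$$

**Corollary 2.2.** *For every positive definite $\Sigma$,*
$$d_{\rm convex}(W,N_\Sigma)\le C\log(2d)\,\max\{1,\|\Sigma^{-1}\|_{op}\}\,\max\{\gamma_0,\gamma_1,\gamma_3\}.$$
*Over half-spaces and the ellipsoids $\{x:|\Sigma^{-1/2}(x-a)|\le r\}$, the same bound holds without the factor $\log(2d)$.*

The next estimate requires only four moments.

**Theorem 2.3.** *We have*
$$d_{\rm convex}(W,Z)\le C\big(m_4^{1/2}+\log(2d)\,(S+\theta_0)\big).$$

### 2.2 A bound without logarithms

**Theorem 2.4.** *We have*
$$d_{\rm convex}(W,Z)\le C\big(S+m_2^{1/6}\theta_1+m_2^{3/10}m_7^{1/5}\big).$$

Since $m_2\ge d$ whenever $S\le1/2$, this does not contain Corollary 2.2. However, its three terms have the same order in typical situations.

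**Example 2.5.** Let $W=n^{-1/2}\sum_jX_j$, with i.i.d. centred summands of covariance $I$. Then $G_{j,A}=D_j$, and $\tilde\Delta_iD_j=0$ for $i\ne j$. Theorem 2.4 gives the bound $C\|X_1\|_7^2/\sqrt n$. When $|X_1|=\sqrt d$ this is $Cd/\sqrt n$, whereas the right side of (1.1) has order $d^{11/2}/\sqrt n$. By [Zh, Theorem 1.4(i)], for every $d$ there is such a law for which the convex distance is at least $C^{-1}\min\{1,d/\sqrt n\}$ for all $n$.

### 2.3 Necessity of a second-order term

**Proposition 2.6.** *Let $d=1$ and $\Sigma=1$. For arbitrarily large $n$ there is a centred function $W$ of $n$ independent uniform signs such that*
$$\max\{\gamma_0,\gamma_1,\gamma_2\}\le Cn^{-1/2}\qquad\text{and}\qquad\mathbb P(W=0)\ge C^{-1}n^{-2/5}.$$

In particular, the Wasserstein bound $C(\gamma_0+\gamma_1)$ of Chatterjee [Ch] is false in the Kolmogorov distance.

### 2.4 Literature review

Chatterjee [Ch] introduced $T$. Kolmogorov bounds for $d=1$ were obtained by Lachièze-Rey and Peccati [LP] and by Shao and Zhang [SZ2]. For general vector-valued $f$, we know of no earlier improvement of the prefactor in (1.1).

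Cai, Yang and Zhang [CYZ] treat an independent sum plus a small remainder, with a factor $d^{1/4}$ on the contribution of the sum. We assume no such decomposition. For independent sums themselves, Ling [Li] and Zhilova [Zh] obtain absolute constants under third and fourth moments. In that special case their results are stronger than ours.

Several ingredients of our proofs come from earlier work.

- Turning a nonnegative remainder into an antisymmetric statistic is the idea of Shao and Zhang [SZ1]. Chen and Fang [CF] used monotone vector fields for multivariate concentration inequalities. Here Ehrhard's inequality supplies a suitable monotone field at each smoothing scale.
- The symmetrisation of the Taylor remainder follows Fang and Koike [FK].
- The recursive estimate of a squared Hessian is due to Schulte and Yukich [SY] and is used in [KP]. We make it dimension-free by extracting one coefficient of a correlation series, in the spirit of Pisier's treatment of the Rademacher projection.
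- Lemma 4.5 adapts the obstacle method of Ouyang, Spector and Stockdale [OSS] to matrix-valued data. Chen, Chewi, Lu and Zhang [CCLZ, Theorem 3.3] prove a closely related weak-type bound for the Gaussian second-order Riesz transform.

## 3. An application to structures with local dependence

Let the $X_i$ be i.i.d. with values in $\mathcal X$. We use the terminology of [Ch] and [KP, Section 4].

A **symmetric interaction rule** for $f$ assigns a graph $\mathcal G(x)$ on $[n]$ to each $x\in\mathcal X^n$, compatibly with relabelling. It must satisfy
$$f(x)-f(x^{\{i\}})-f(x^{\{j\}})+f(x^{\{i,j\}})=0$$
whenever $\{i,j\}$ is an edge in none of the four corresponding graphs. Let $\mathcal G'$ be a symmetric extension of $\mathcal G$ to $\mathcal X^{n+4}$. Let $\delta$ be one plus the degree of vertex $1$ in $\mathcal G'(X_1,\dots,X_{n+4})$, and let $M=\max_j|D_j|$.

**Theorem 3.1.** *If $f$ has a symmetric interaction rule and $\Sigma=\operatorname{Cov}W$ is invertible, then*
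$$d_{\rm convex}(W,N_\Sigma)\le C\,\|\Sigma^{-1}\|_{op}\,\sqrt n\,\|M\|_{10}^2\,\|\delta\|_4 .$$

The convex-distance bound in [KP, Theorem 4.1] has a factor $d^4$, five terms and twelfth moments. If $\Sigma=I$, $\|M\|_{10}=O(\sqrt{d/n})$ and $\|\delta\|_4=O(1)$, Theorem 3.1 gives $O(d/\sqrt n)$. By Example 2.5, this order is optimal in both $d$ and $n$.

## 4. Proofs of abstract results

### 4.1 Interpolation

For measurable $h$ with $|h|\le1$ and $s\in[0,1]$, put
$$c=c_s=\sqrt{1-s^2},\qquad h_s(x)=\mathbb Eh(cx+sZ).$$
With $\mathcal L=\operatorname{tr}\nabla^2-x\cdot\nabla$, we have $\partial_sh_s=sc^{-2}\mathcal Lh_s$. Hence, for $0<a\le b\le1$, and also for $a=0$ if $h$ is Lipschitz,
$$\mathbb Eh_b(W)-\mathbb Eh_a(W)=\mathbb E\langle I-\tau,H_{a,b}(W)\rangle+\int_a^bR_s\,ds,\tag{4.1}$$
where
$$H_{a,b}=\int_a^b\frac s{c^2}\nabla^2h_s\,ds,\qquad R_s=\frac s{c^2}\mathbb E\big[\langle T,\nabla^2h_s(W)\rangle-W\cdot\nabla h_s(W)\big].$$
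Gaussian integration by parts and Bessel's inequality give
$$\frac s{c^2}\nabla^2h_s(x)=\frac1s\mathbb E\big[h(cx+sZ)(ZZ^\top-I)\big],\qquad \frac s{c^2}|\nabla^2h_s|\le\min\Big\{\frac2s,\operatorname{Lip}h\Big\}.\tag{4.2}$$

Define $\mathcal Rh=\nabla^2(-\mathcal L)^{-1}(h-\int h\,d\nu)$. On the $k$th Hermite chaos, $\|\nabla^2h\|_{L^2(\nu)}^2=k(k-1)\|h\|_{L^2(\nu)}^2$, and $\nabla^2$ lowers the degree by two. Thus $\mathcal R$ is an $L^2(\nu)$ contraction, and
$$\mathcal R=(2-\mathcal L)^{-1}\nabla^2,\qquad H_{a,1}=\mathcal R(h_a)=c_a^2(\mathcal Rh)_a.\tag{4.3}$$

For a function $\phi$ on $[0,1]$, write the error of the trapezoidal rule as
$$\mathsf T\phi=\frac{\phi(0)+\phi(1)}2-\int_0^1\phi=\int_0^1\Big(v-\frac12\Big)\phi'(v)\,dv=\frac12\int_0^1v(1-v)\phi''(v)\,dv.\tag{4.4}$$
Take $\phi(v)=\partial_G\partial_Dh_s(W-vD)$. The exchange (1.2) sends $\phi(v)$ to $\phi(1-v)$. Lemma 1.1 therefore gives
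$$R_s=\frac s{c^2}\,\mathbb E{\sum}^*\mathsf T\phi.\tag{4.5}$$
We separate small and large increments with the cutoff $\lambda(D)=\min\{1,(2-|D|/s)_+\}$.

Finally, let $\xi_a(z)=e^{a\cdot z-|a|^2/2}$, so that
$$h_s(x+y)=\mathbb E\big[h(cx+sZ)\,\xi_{cy/s}(Z)\big].\tag{4.6}$$
We have $\langle\xi_a,\xi_{a'}\rangle_{L^2(\nu)}=e^{a\cdot a'}$. So for $|a|\le2$ and $1\le k\le7$, the derivative $\partial_{v_1}\cdots\partial_{v_k}\xi_a$ with respect to $a$ is centred and has $L^2(\nu)$ norm at most $C\prod_i|v_i|$.

### 4.2 Auxiliary lemmas

Put $w_s(r)=\min\{1,r/s\}$ and $w_0=1$. Call a Hilbert-space-valued map $b(G,D)$ **$s$-admissible** if $b(0,D)=0$ and
$$\|b(G,D)-b(G',D)\|\le|G-G'|\,|D|\,w_s(|D|),$$
$$\|b(G,D)-b(G,D')\|\le|G|\,|D-D'|\,w_s(|D|\vee|D'|).$$
Call it **odd** if $b(-G,-D)=-b(G,D)$.

**Lemma 4.1.** *Let $b$ be $s$-admissible and $U=\mathbb E[\sum^*b(G,D)\mid X]$. Then $\mathbb E\|U-\mathbb EU\|^2\le\theta_0^2$. If $s>0$ and $b$ is odd, then*
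$$(\mathbb E\|U\|^2)^{1/2}\le C\zeta(s),\qquad\text{where}\quad\zeta(s)=\min\big\{\theta_0,\ \theta_1^{3/2}s^{-1/2},\ m_3^{1/4}\theta_1^{3/4}\big\}.$$

*Proof.* Admissibility gives
$$\|\tilde\Delta_ib(G,D)\|\le w_s\big(|D|+|\tilde\Delta_iD|\big)\big(|\tilde\Delta_iG||D|+|G||\tilde\Delta_iD|+|\tilde\Delta_iG||\tilde\Delta_iD|\big).\tag{4.7}$$
Since $w_s(r)\le\min\{1,\sqrt{r/s}\}$, the Efron–Stein and Jensen inequalities bound $\mathbb E\|U-\mathbb EU\|^2$ by $\theta_0^2$ and by $\theta_1^3/s$. If $b$ is odd, then $\mathbb EU=0$ by (1.2). It remains to prove the third bound. Put
$$\beta_j=\tfrac12\sum_{A\not\ni j}k_{n,A}b(G_{j,A},D_j),\qquad u_j=\mathbb E[\beta_j\mid X,X_j'],\qquad v_j=\tfrac12\sum_{A\not\ni j}k_{n,A}|G_{j,A}||D_j|^{1/2}.$$
Then $\mathbb E\|U\|^2\le\mathbb E\|\sum_ju_j\|^2$ and $\|\beta_j\|\le v_j|D_j|^{1/2}$. Hölder's inequality gives $\sum_j\mathbb Ev_j^2\le m_3$.

*Diagonal terms.* The family $(\tilde\Delta_jD_j,(\tilde\Delta_jG_{j,A})_A)$ has the law of $(D_j,(G_{j,A})_A)$. The terms $i=j$ in $\theta_1^3$ therefore show that $\sum_j\mathbb E(v_j|D_j|)^2\le\theta_1^3$. By Cauchy–Schwarz, $\sum_j\mathbb E\|u_j\|^2\le(m_3\theta_1^3)^{1/2}$.

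*Off-diagonal terms.* Let $\pi_i$ exchange $X_i$ and $X_i'$. Since $u_j\circ\pi_j=-u_j$, for $i\ne j$ we have
$$\mathbb E\langle u_i,u_j\rangle=\tfrac14\mathbb E\langle u_i-u_i\circ\pi_j,\ u_j-u_j\circ\pi_i\rangle.$$
Set $\alpha_{ij}=\|u_j-u_j\circ\pi_i\|$ and $r_{ij}=|D_j|+|D_j\circ\pi_i|$. Both are invariant under $\pi_i$ and $\pi_j$. Using symmetry in $(i,j)$, and then $\alpha_{ji}\le\|u_i\|+\|u_i\|\circ\pi_j$, we obtain
$$\sum_{i\ne j}\mathbb E\langle u_i,u_j\rangle\le\frac12\sum_{i\ne j}\mathbb E\big[\mathbf 1_{\{r_{ji}\le r_{ij}\}}\alpha_{ij}\alpha_{ji}\big]\le\sum_{i\ne j}\mathbb E\big[\mathbf 1_{\{r_{ji}\le r_{ij}\}}\alpha_{ij}\|u_i\|\big].$$
On the indicated event, $|D_i|\le r_{ij}$. The last sum is thus at most $\sum_i\mathbb E[v_ia_i]$, where
$$a_i=\mathbb E\Big[\sum_{j\ne i}\alpha_{ij}r_{ij}^{1/2}\,\Big|\,X,X_i'\Big].$$

For $j\ne i$, neither $u_j$ nor $D_j$ depends on $X_i'$. We may therefore substitute $\tilde X_i$ for $X_i'$ in $a_i$ without changing its law. This turns $\alpha_{ij}$ into $\|\mathbb E[\tilde\Delta_i\beta_j\mid X,\tilde X_i,X_j']\|$, and $r_{ij}$ into a quantity at most $2(|D_j|+|\tilde\Delta_iD_j|)$. By (4.7) and Jensen's inequality, $\sum_i\mathbb Ea_i^2\le2\theta_1^3$. Cauchy–Schwarz finishes the proof. ∎

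Let $\mathcal H_\varepsilon$ consist of the log-concave functions $h:\mathbb R^d\to[0,1]$ that are differences of two convex $\varepsilon^{-1}$-Lipschitz functions. This class is stable under $h\mapsto h(c\,\cdot+y)$ for $0\le c\le1$. Put
$$\kappa(\varepsilon)=\sup_{h\in\mathcal H_\varepsilon}|\mathbb Eh(W)-\mathbb Eh(Z)|.$$
The superlevel sets of each such $h$ are convex, so $\kappa(\varepsilon)\le d_{\rm convex}(W,Z)\le1$.

**Lemma 4.2.**

(a) *If $K$ is convex with perimeter bound $\mathfrak g$, then $|\mathbb P(W\in K)-\mathbb P(Z\in K)|\le\kappa(\varepsilon)+\mathfrak g\varepsilon$.*

(b) *A product of two elements of $\mathcal H_\varepsilon$ belongs to $\mathcal H_{\varepsilon/6}$.*

(c) *Let $h\in\mathcal H_\varepsilon$, $\sigma>0$ and $q(x)=\mathbb Eh(x+\sqrt2\sigma Z)$. There is a smooth convex $\Psi$ with $|\nabla\Psi|\le C/(\sigma\vee\varepsilon)$ and $|\partial_v^2q|\le\partial_v^2\Psi$ for all $v\in\mathbb R^d$.*

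*Proof.* (a) For convex $B$ and $r=\operatorname{dist}(\cdot,B)/\varepsilon$, the function $(1-r)_+=\max\{r,1\}-r$ lies in $\mathcal H_\varepsilon$. We take it to be zero if $B$ is empty. The choices $B=K$ and $B=\{x:x+y\in K\text{ for all }|y|\le\varepsilon\}$ give an upper and a lower bound for $\mathbf 1_K$. These agree wherever $\operatorname{dist}(\cdot,\partial K)>\varepsilon$.

(b) Products preserve log-concavity. If $u=\varphi_1-\varphi_2$ takes values in $[0,1]$, with $\varphi_1,\varphi_2$ convex and $\varepsilon^{-1}$-Lipschitz, then
$$u^2=\sup_{0\le a\le1}\big(2a\varphi_1+2(1-a)\varphi_2-a^2\big)-2\varphi_2 .$$
This is a difference of convex $2\varepsilon^{-1}$-Lipschitz functions. Now use $hk=2\big(\frac{h+k}2\big)^2-\frac12h^2-\frac12k^2$.

(c) It suffices to write $p(x)=\mathbb Eh(x+\sigma Z)$ as $\varphi_1-\varphi_2$, with both functions convex and $C/(\sigma\vee\varepsilon)$-Lipschitz. Then $\Psi(x)=\mathbb E(\varphi_1+\varphi_2)(x+\sigma Z)$ works.

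For $\sigma\le\varepsilon$, the decomposition comes from the definition of $\mathcal H_\varepsilon$. For $\sigma>\varepsilon$, integration over superlevel sets reduces the claim to $p(x)=\mathbb P(x+\sigma Z\in B)$ with $B$ convex. We may assume $0<p<1$, since $p$ is otherwise constant.

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality [Eh] states that $\Phi^{-1}\circ\nu$ is concave under Minkowski combinations of convex sets. Hence $\psi=\Phi^{-1}\circ p$ is concave. Among sets $A$ of given Gaussian measure, half-spaces maximise $|\mathbb E[Z\mathbf 1_A(Z)]|$. Thus $\sigma|\nabla p|\le\Phi'(\psi)$, that is, $|\nabla\psi|\le1/\sigma$.

The functions $A_\pm(r)=\int_r^\infty(u-r)(\Phi''(u))_\pm\,du$ are convex, nonincreasing and $1$-Lipschitz, and $\Phi=1+A_+-A_-$. So $p=(1+A_+\circ\psi)-A_-\circ\psi$ is the required decomposition. Before integrating over superlevel sets, subtract $A_-(\psi(0))$ from both parts. ∎

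**Lemma 4.3.** *If $h\in\mathcal H_\varepsilon$ and $0<s<1$, then $|R_s|\le C\zeta(s)/(s\vee\varepsilon)$.*

*Proof.* Take $q$ and $\Psi$ from Lemma 4.2(c) with $\sigma=s/2$, and put $Y=\sigma(Z_1+Z_2)$. Then $h_s(x)=\mathbb Eq(cx+Y)$. Write $\mathbb E_Z$ for expectation over $Z_1,Z_2$. Gaussian integration by parts gives
$$\phi'(v)=-\frac{c^3}\sigma\,\mathbb E_Z\big[(G\cdot Z_1)\,\partial_D^2q(c(W-vD)+Y)\big],$$
$$\phi''(v)=\frac{c^4}{\sigma^2}\,\mathbb E_Z\big[(G\cdot Z_1)(D\cdot Z_2)\,\partial_D^2q(c(W-vD)+Y)\big].$$
With $F(x)=\nabla\Psi(cx+Y)$, we have
$$c\int_0^1\big|\partial_D^2q(c(W-vD)+Y)\big|\,dv\le D\cdot\big(F(W)-F(W-D)\big).$$

Apply the $\phi''$ formula in (4.4) to $\lambda(D)\mathsf T\phi$, and the $\phi'$ formula to $(1-\lambda(D))\mathsf T\phi$. This yields
$$|\mathsf T\phi|\le\frac{Cc^2}s\,\mathbb E_Z\big[b(G,D)\cdot(F(W)-F(W-D))\big],$$
where
$$b(G,D)=|G\cdot Z_1|\,\omega(D)\,D,\qquad\omega(D)=\lambda(D)\frac{|D\cdot Z_2|}s+1-\lambda(D).$$

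As a map into $L^2$, the weight $\omega$ is $C/s$-Lipschitz, vanishes at $0$, and equals $1$ for $|D|\ge2s$. Hence $b/C$ is odd and $s$-admissible, with values in $L^2(\nu\otimes\nu;\mathbb R^d)$. By (4.5) and (1.2),
$$|R_s|\le C\,\mathbb E{\sum}^*b\cdot\big(F(W)-F(W-D)\big)=2C\,\mathbb E\Big[F(W)\cdot{\sum}^*b\Big].$$
Since $|F|\le C/(s\vee\varepsilon)$, Lemma 4.1 gives the claim. ∎

**Lemma 4.4.** *If $h\in\mathcal H_\varepsilon$ and $\varepsilon\le1$, then*
$$\|H_{0,1}(W)\|_2\le3+C\log(1/\varepsilon)\,\kappa(\varepsilon/6)^{1/3}.$$

*Proof.* By (4.2) and (4.3), $|H_{0,\varepsilon}|\le2$ and $\|H_{\varepsilon,1}(Z)\|_2\le1$. Also
$$H_{\varepsilon,1}=\int_\varepsilon^1Q_s\,\frac{ds}s,\qquad Q_s(x)=\mathbb E\big[h(c_sx+sZ)(ZZ^\top-I)\big].$$
Fix $s$ and $t$. For $-1\le r\le1$, expansion in Hermite polynomials gives
$$P_r(x):=\mathbb E\Big[h(c_sx+sZ)\,h\big(c_tx+t(rZ+\sqrt{1-r^2}Z')\big)\Big]=\sum_{k\ge0}a_k(x)r^k,$$
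with $\sum_k|a_k|\le1$ and $a_2=\frac12\langle Q_s,Q_t\rangle$.

Write $p(r)=\mathbb EP_r(W)-\int P_r\,d\nu=\sum_kp_kr^k$. Then $\sum_k|p_k|\le2$. By Lemma 4.2(b), $|p|\le\kappa(\varepsilon/6)$ on $[-1,1]$. For $e(r)=p(r)+p(-r)-2p(0)$, the power series gives
$$|16e(r/2)-e(r)-6p_2r^2|\le Cr^6.$$
Hence $|p_2|\le C(\kappa(\varepsilon/6)r^{-2}+r^4)$ for $0<r\le1$, and so $|p_2|\le C\kappa(\varepsilon/6)^{2/3}$. Integrating in $s$ and $t$,
$$\mathbb E|H_{\varepsilon,1}(W)|^2\le1+C\log^2(1/\varepsilon)\,\kappa(\varepsilon/6)^{2/3}.\qquad∎$$

### 4.3 Proof of Theorem 2.1 and Corollary 2.2

We may assume $S\le1$. Put $J(\varepsilon)=\int_0^1\zeta(s)(s\vee\varepsilon)^{-1}ds$. For $\varepsilon\le1$, combine (4.1), Lemmas 4.3 and 4.4, and Young's inequality to get
$$\kappa(\varepsilon)\le\tfrac1{12}\kappa(\varepsilon/6)+C\big\{S+(S\log(e/\varepsilon))^{3/2}+J(\varepsilon)\big\}.$$
Replacing $\varepsilon$ by $\varepsilon/6$ multiplies the expression in braces by at most $6$. Since $\kappa\le1$, iteration removes the first term on the right.

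Thus, for $S/\mathfrak g\le\varepsilon\le1$, Lemma 4.2(a) gives
$$|\mathbb P(W\in K)-\mathbb P(Z\in K)|\le\mathfrak g\varepsilon+C\big(S+(\ell S)^{3/2}+J(\varepsilon)\big).$$
This holds trivially for $\varepsilon>1$. We now make two choices of $\varepsilon$, letting $\varepsilon\downarrow0$ if $S=\theta_1=0$.

- For $\varepsilon=S/\mathfrak g+\theta_1\mathfrak g^{-2/3}$, we have $J(\varepsilon)\le4\theta_1^{3/2}\varepsilon^{-1/2}\le4\mathfrak g^{1/3}\theta_1$.
- For $\varepsilon=(S+\theta_1)/\mathfrak g$, splitting the integral at $s=\theta_1$ gives $J(\varepsilon)\le(1+\log\mathfrak g)\,m_3^{1/4}\theta_1^{3/4}+2\theta_1$.

This proves Theorem 2.1.

For the corollary, apply the theorem to $\Sigma^{-1/2}f$ and put $a=\|\Sigma^{-1}\|_{op}$. The parameters of this function satisfy
$$S\le a\gamma_0,\qquad m_3\le a^{3/2}\gamma_1,\qquad\theta_1\le a^{5/6}\gamma_3.$$
Conclude using $\min\{1,(\ell S)^{3/2}\}\le\ell S$ and the perimeter bounds of Section 1.3. ∎

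### 4.4 Proof of Theorem 2.3

Put $\kappa=d_{\rm convex}(W,Z)$ and $\beta=S+\theta_0+m_4^{1/2}$. Let $\varepsilon=\beta d^{-1/4}$ and $s_0=C_0\beta$, where the absolute constant $C_0\ge2$ is chosen below. We may assume $s_0<1$. Fix $h\in\mathcal H_\varepsilon$. Lemma 4.3 gives
$$\int_0^{s_0}|R_s|\,ds\le C\theta_0\log(C_0d).$$

**Step 1: another expression for $R_s$.** By (1.2), we may replace $\mathsf T\phi$ in (4.5) by
$$\lambda(D)\,\mathsf T\phi+(1-\lambda(D))\big(\phi(0)-2G\cdot\nabla h_s(W)\big).$$
Using (4.6), we get $R_s=(cs)^{-1}\mathbb E[h(cW+sZ)U(Z)]$, where $U=\mathbb E[\sum^*b\mid X]$ and
$$b(G,D)=c\lambda(D)\,\mathsf T\big(v\mapsto(\partial_G\partial_D\xi)_{-vcD/s}\big)+(1-\lambda(D))\big(c\,\partial_G\partial_D\xi_0-2s\,\partial_G\xi_0\big).$$
This map is linear in $G$ and takes centred values in $L^2(\nu)$. The bounds following (4.6) show that $b/C$ is $0$-admissible. Together with (4.4), they also give $\|b\|\le C|G||D|^3/s^2$. Therefore
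$$\|\mathbb EU\|\le Cm_4/s^2,\qquad\mathbb E\|U-\mathbb EU\|^2\le C\theta_0^2.$$

**Step 2: the mean of $U$.** The function $z\mapsto\mathbb Eh(cW+sz)$ is uniformly within $\kappa$ of $z\mapsto\mathbb Eh(cZ'+sz)$. The latter has $\nu$-variance at most $s^2$, by Hermite expansion. So $\mathbb EU$ contributes at most $Cm_4(s+\kappa)/(cs^3)$ to $|R_s|$.

**Step 3: the fluctuation of $U$.** By Cauchy–Schwarz, $U-\mathbb EU$ contributes at most $C\theta_0V_s^{1/2}/(cs)$, where
$$V_s=\tfrac12\mathbb E\big(h(cW+sZ)-h(cW+sZ')\big)^2\le1.$$
By Lemma 4.2(b), replacing $W$ by $Z_1$ changes $V_s$ by at most $2\kappa$.

The two arguments of $h$ are then standard Gaussian vectors at mean distance at most $2s\sqrt d$. For any $r>0$, a given convex set contains exactly one of them with probability at most $Cd^{1/4}r+2s\sqrt d/r$. Taking $r=\sqrt s$ and integrating over the superlevel sets of $h$ gives
$$V_s\le2\kappa+C\min\{1,sd\}^{1/2}.$$

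**Step 4: concluding argument.** Steps 2 and 3 yield
$$\int_{s_0}^1|R_s|\,ds\le C\Big(\beta+\frac\kappa{C_0^2}+\theta_0\log(2d)+\sqrt\kappa\,\beta\log\frac1\beta\Big).$$
By Lemma 4.4, the first term on the right of (4.1), with $a=0$ and $b=1$, is at most $3S+CS\log(1/\varepsilon)\kappa^{1/3}$ in absolute value. By Lemma 4.2(a), $\kappa\le\kappa(\varepsilon)+C\beta$.

Choose $C_0$ large and absorb the powers of $\kappa$ by Young's inequality. This gives
$$\kappa\le C\big(\beta+\theta_0\log(2d)+(S\log(2d))^{3/2}\big).$$
Since $\kappa\le1$, the theorem follows. ∎

### 4.5 Proof of Theorem 2.4

In the next lemma, all integrals and $L^p$ norms refer to $\nu$.

**Lemma 4.5.** *Let $\rho>0$ be a probability density, and let $\Xi\in L^2(\nu;\mathbb R^{d\times d})$. If $\int|\Xi|^2/\rho\le S^2$ and $\|\rho-1-\mathcal R^*\Xi\|_1\le\eta$, then*
$$\|\rho-1\|_1\le C(S+\sqrt\eta).$$

*Proof.* We may assume $S,\eta\le1$. Put $\mathcal E=\int\min\{|\Xi|,|\Xi|^2\}$. Let $Y$ minimise the continuous, convex and coercive functional
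$$\int\Big(\tfrac12|\nabla Y|^2+|Y|^2+|Y|-\langle\Xi,Y\rangle\Big)$$
over the Sobolev space $W^{1,2}(\nu;\mathbb R^{d\times d})$. Let $\Omega=\{Y\ne0\}$. The optimality condition reads
$$(2-\mathcal L)Y=\Xi-\Lambda,\qquad|\Lambda|\le1,\qquad\Lambda=Y/|Y|\ \text{ on }\Omega.$$
By Hermite expansion, $Y\in W^{2,2}(\nu)$. Its first and second derivatives therefore vanish almost everywhere off $\Omega$. In particular, $\Lambda=\Xi$ there.

Test the equation against $Y/\sqrt{|Y|^2+t}$. This is a monotone function of $Y$, so the contribution of $(2-\mathcal L)Y$ is nonnegative. Letting $t\downarrow0$ gives
$$\nu(\Omega)\le\int_\Omega|\Xi|\le\tfrac12\nu(\Omega)+2\mathcal E.$$
Hence $\nu(\Omega)\le4\mathcal E$ and $\|\Lambda\|_2^2\le5\mathcal E$.

Write $\rho-1=a+b+r$, where $a=\mathcal R^*\Lambda$, $b=\mathcal R^*(2-\mathcal L)Y$ and $\|r\|_1\le\eta$. Then $\|a\|_2^2\le5\mathcal E$. By (4.3),
$$b=\sum_{k,l}(x_k-\partial_k)(x_l-\partial_l)Y_{kl},$$
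so $b=0$ almost everywhere off $\Omega$. Also $\int b=0$, because $\mathcal R1=0$. Thus $\int_\Omega b=0$, and
$$\int_\Omega\rho\le\nu(\Omega)+\|a\|_2\,\nu(\Omega)^{1/2}+\eta\le9\mathcal E+\eta.$$

Off $\Omega$ we have $\rho\le\frac54+a^2+|r|$, which gives $\rho\le\frac83(a^2+|r|)$ wherever $\rho>2$. Therefore $\int_{\{\rho>2\}}\rho\le C(\mathcal E+\eta)$. It follows that
$$\mathcal E\le\int_{\{\rho\le2\}}|\Xi|^2+\int_{\{\rho>2\}}|\Xi|\le2S^2+CS\sqrt{\mathcal E+\eta},$$
so $\mathcal E\le C(S^2+\eta)$. Finally,
$$\|\rho-1\|_1\le\int_\Omega(\rho+1)+\|a\|_2+\eta\le C(S+\sqrt\eta).\qquad∎$$

We turn to the theorem, and may assume $S\le1/2$. Lemma 1.1 then gives $|\operatorname{Cov}W-I|\le1/2$, so $d\le2\mathbb E|W|^2\le m_2$ by the Efron–Stein inequality. It therefore suffices to prove
$$d_{\rm convex}(W,Z)\le C\beta,\qquad\beta:=S+d^{1/6}\theta_1+d^{3/10}m_7^{1/5}.$$
If $\beta\le d^{-1/16}$, then $(S\log(2d))^{3/2}\le CS$, and Theorem 2.1 gives the claim. So assume $d^{-1/16}<\beta\le1/2$, and put $\varepsilon=\beta d^{-1/4}$.

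**Step 1: the remainder for arbitrary test functions.** Let $h$ be measurable with $|h|\le1$. By (4.6), $|\phi^{(k)}|\le C(c/s)^{k+2}|G||D|^{k+1}$ for $0\le k\le5$. The Euler–Maclaurin formula gives
$$\Big|\mathsf T\phi-\tfrac1{12}[\phi']_0^1+\tfrac1{720}[\phi''']_0^1\Big|\le C\sup|\phi^{(5)}|\le Cc^2s^{-7}|G||D|^6 .$$
The quantity $(1-\lambda(D))|\mathsf T\phi|$ obeys the same bound, since it vanishes for $|D|\le s$.

For $k=1,3$, the exchange (1.2) and formula (4.6) give
$$\mathbb E{\sum}^*\lambda(D)[\phi^{(k)}]_0^1=\frac{2c^{k+2}}{s^2}\,\mathbb E\Big[h(cW+sZ){\sum}^*b_k(G,D)(Z)\Big],$$
where $b_k=\lambda(D)s^{-k}\partial_G\partial_D^{k+1}\xi_0$. Each $b_k/C$ is odd and $s$-admissible. By (4.5) and Lemma 4.1,
$$\int_\varepsilon^1|R_s|\,ds\le C\big(\theta_1^{3/2}\varepsilon^{-1/2}+m_7\varepsilon^{-5}\big)\le Cd^{-1/8}.\tag{4.8}$$

**Step 2: total variation after smoothing.** Let $p(x,\cdot)$ be the $\nu$-density of $c_\varepsilon x+\varepsilon Z$. Put
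$$\rho(y)=\mathbb Ep(W,y),\qquad\Xi(y)=c_\varepsilon^2\,\mathbb E\big[(\tau-I)\mathbf 1_{\{|W|\le N\}}\,p(W,y)\big].$$
The field $\Xi$ is bounded, and Cauchy–Schwarz gives $\int|\Xi|^2/\rho\,d\nu\le S^2$. By (4.3),
$$\int\langle\Xi,\mathcal Rh\rangle\,d\nu=\mathbb E\big[\langle\tau-I,H_{\varepsilon,1}(W)\rangle\mathbf 1_{\{|W|\le N\}}\big].$$

By (4.2), $|H_{\varepsilon,1}|\le2\log(1/\varepsilon)$. The effect of the truncation therefore tends to zero as $N\to\infty$, uniformly over $|h|\le1$. For large $N$, (4.1) and (4.8) give $\|\rho-1-\mathcal R^*\Xi\|_{L^1(\nu)}\le Cd^{-1/8}$. Lemma 4.5 now yields
$$|\mathbb Eh_\varepsilon(W)-\mathbb Eh(Z)|\le C(S+d^{-1/16})\le C\beta.$$

**Step 3: concluding argument.** For $h\in\mathcal H_\varepsilon$, apply (4.1) on $[0,\varepsilon]$. By (4.2) and Lemma 4.3,
$$|\mathbb Eh(W)-\mathbb Eh_\varepsilon(W)|\le2S+C\theta_1^{3/2}\varepsilon^{-1/2}\le C\beta.$$
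Hence $\kappa(\varepsilon)\le C\beta$, and Lemma 4.2(a) completes the proof. ∎

### 4.6 Proof of Proposition 2.6

Let $n=2m$ with $m$ odd and large. Put $\varepsilon=n^{-2/5}$ and $a=2/\sqrt n\le\varepsilon$. Define
$$V=\frac1{\sqrt n}\sum_{j\le n}X_j,\qquad\chi=\prod_{j\le m}X_j,\qquad\psi(v)=\min\{|v|,(2\varepsilon-|v|)_+\}.$$
Let $g=\psi(V)\chi$ and $W=f(X)=V+g$. This function is odd, hence centred.

We use the following observation twice. Suppose that we average over $r_1$ signs from the first half and $r_2$ signs from the second, keeping the others fixed. Then, for bounded $u$,
$$\big|\text{average of }u(V)\chi\big|\le2^{-\min\{r_1,r_2\}}\sup|u|.\tag{4.9}$$
Indeed, form $\min\{r_1,r_2\}$ pairs with one sign from each half, and condition on the pair sums and all other signs. This fixes $V$. If some pair sum is zero, $\chi$ has conditional mean zero.

**The atom.** We have $W=0$ whenever $0<|V|\le\varepsilon$ and $\chi=-\operatorname{sign}V$. By (4.9) and the classical Berry–Esseen theorem, this event has probability at least
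$$\tfrac12\mathbb P(0<|V|\le\varepsilon)-2^{-m}\ge\varepsilon/C.$$

**The moments.** Let $d_jf$ be $f(X)$ minus its value after $X_j$ is flipped. The event $B=\{|V|\le3\varepsilon\}$ has probability at most $C\varepsilon$, and $|d_jf|\le a+2\varepsilon\mathbf 1_B$. Hence
$$m_3\le C(n^{-1/2}+n\varepsilon^4)\le Cn^{-1/2},\qquad m_4\le C(n^{-1}+n\varepsilon^5)\le Cn^{-1}.$$

**The parameter $\gamma_0$.** We have $k_{n,A}=\int_0^1t^{|A|}(1-t)^{n-1-|A|}\,dt$. By (4.9) and the inequality $2^{-\min\{r_1,r_2\}}\le2^{-r_1}+2^{-r_2}$, the contribution of $g$ to $\sum_{A\not\ni j}k_{n,A}\mathbb E[G_{j,A}\mid X,X_j']$ is at most
$$4\varepsilon\int_0^1(1-t/2)^{m-1}\,dt\le C\varepsilon/n$$
in absolute value. Consequently
$$\mathbb E[T\mid X]=\frac14\sum_jd_jf\,\big(aX_j+O(\varepsilon/n)\big)=1+\frac a4\sum_jX_j\,d_jg+O(\varepsilon^2).$$

Put $\psi_\pm=\frac12(\psi(V-a)\pm\psi(V+a))$, so that $X_j\psi(V-aX_j)=X_j\psi_++\psi_-$. Flipping $X_j$ changes the sign of $\chi$ for exactly half of the indices, so the terms containing $\psi_-$ cancel. With $V'=n^{-1/2}(\sum_{j>m}X_j-\sum_{j\le m}X_j)$, we obtain
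$$\frac a4\sum_jX_j\,d_jg=\frac12\big(Vg-\chi\psi_+V'\big).$$
This is bounded in absolute value by $\varepsilon(|V|+|V'|)\mathbf 1_B$. By Cauchy–Schwarz, its $L^2$ norm is at most $C\varepsilon^{5/4}=Cn^{-1/2}$. Hence $\gamma_0\le Cn^{-1/2}$. ∎

## 5. Proof of the result about local dependence

An interaction rule for $f$ is also one for $\Sigma^{-1/2}f$, so we may assume $\Sigma=I$. Under the hypotheses of Theorem 3.1, it is shown in [KP, Section 7.1], following [Ch], that
$$\gamma_0\le C\sqrt n\,\|M\|_8^2\|\delta\|_4,\qquad\gamma_3^3\le Cn\,\|M\|_{10}^5\|\delta\|_4^2 .$$
We also have $S\le\gamma_0$, $\theta_1\le\gamma_3$, and $m_p\le n\|M\|_{10}^p$ for $p=2,7$. Therefore
$$m_2^{1/6}\theta_1\le C\sqrt n\,\|M\|_{10}^2\|\delta\|_4^{2/3},\qquad m_2^{3/10}m_7^{1/5}\le\sqrt n\,\|M\|_{10}^2 .$$
Since $\delta\ge1$, Theorem 2.4 gives Theorem 3.1. ∎
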